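\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathscr B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\reg}[1]{\|#1\|_{\mathrm{reg}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
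\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Primariness of $\ell_p$-sums]{Primariness of $\ell_p$-sums for $1\le p\le\infty$:\\ a transfer theorem and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p\le\infty$. We show that the uniform primary factorisation property passes from a Banach space $X$ to $\ell_p(X)$ if the spaces $\ell_q^n(X)$ are uniformly complemented in $X$ for some $q\ne p$, and also under assumptions of type. For example, $\ell_p(\ell_\infty/c_0)$ is primary for $1<p<\infty$. We then show that the transfer fails in general: for every $1\le p\le\infty$ there is a Banach space $X$ with the uniform primary factorisation property such that $\ell_p(X)$ is not even primary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

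A Banach space $X$ is \emph{primary} if, in each decomposition $X=X_1\oplus X_2$, at least one summand is isomorphic to $X$. Proofs of primariness often give more: for every operator $T$, the identity factors through $T$ or through $I-T$, with a constant independent of $T$. This is the \emph{uniform primary factorisation property} (UPFP), studied systematically by Acuaviva and Kania \cite{AK}. By Pe{\l}czy\'nski's decomposition method \cite{Pel}, a space of the form $\ell_p(X)$ is primary as soon as it has the UPFP.

The study of primariness of $\ell_p$-sums goes back to Casazza, Kottman and Lin \cite{CKL}, who considered summands with a symmetric basis. Answering a question from \cite{LMMS}, Acuaviva \cite{Ac1} proved that $\ell_p(C[0,1])$ and $\ell_p(C(\alpha))$ have the UPFP for $1<p\le\infty$ and all ordinals $\alpha$. He also gave a criterion for the UPFP to pass from $X$ to $\ell_1(X)$. In \cite{Ac2} he showed that it passes to $\ell_1(X)$ if $X^*$ has finite cotype or if $X$ is \emph{self-similar}, that is, isomorphic to $c_0(X)$ or to some $\ell_q(X)$. He showed there too that it passes to $c_0(X)$ and $\ell_\infty(X)$ if $X$ has finite cotype or $X\simeq\ell_q(X)$ with $q<\infty$. These abstract results concern the endpoints only. For $1<p<\infty$, the proofs in \cite{Ac1} use the topology of the underlying compact space.

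This work suggests one general statement: \emph{if $X$ has the UPFP, then so does $\ell_p(X)$.} We prove it for a large class of spaces in the whole range of $p$, and we show that in general it is false for every $p$. Below, $p'$ is the conjugate exponent of $p$.

\begin{theorem}\label{th:transfer}
Let $1\le p\le\infty$ and let $X$ have the UPFP. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $q\in[1,\infty]\setminus\{p\}$, the identities of the spaces $\ell_q^n(X)$ factor through $I_X$ with a constant independent of $n$.
\item $X$ has type greater than $p$, or $X^*$ has type greater than $p'$.
\end{enumerate}
Then $\ell_p(X)$ has the UPFP, and so it is primary.
\end{theorem}

\begin{corollary}\label{cor:examples}
Let $1<p<\infty$. Then $\ell_p(X)$ has the UPFP, and is primary, for every self-similar space $X$ with the UPFP. The same holds when $X$ is $\ell_\infty/c_0$, $C[0,1]^*$, or $\B(\ell_q)$ with $1<q<\infty$.
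\end{corollary}

For $1<p<\infty$ this contains the result of \cite{Ac1} for infinite compact metric spaces $K$, since $C(K)\simeq c_0(C(K))$. The assertion about $\ell_\infty/c_0=C(\beta\N\setminus\N)$ needs no additional set-theoretic axiom. Theorem~\ref{th:transfer} does not replace the topological arguments of \cite{Ac1} for $\ell_\infty(C(K))$, or for summands such as $C(\omega_1)$.

Our main result shows that some hypothesis on $X$ is unavoidable.

\begin{theorem}\label{th:counter}
For every $1\le p\le\infty$ there is a Banach space $X$ of density $\aleph_1$ which has the UPFP, with any constant $C>2$, and for which $\ell_p(X)$ is not primary. More precisely, $\ell_p(X)=Z_0\oplus Z_1$, where neither $Z_0$ nor $Z_1$ contains a complemented copy of $\ell_p(X)$. In particular, $\ell_p(X)$ fails the UPFP.
\end{theorem}

The proof of Theorem~\ref{th:transfer} follows the scheme of \cite{Ac1,Ac2}: two triangular reductions, based on averaging over signs, lead to a diagonal operator. The new step is the backward reduction, Lemma~\ref{lem:backward}, which uses several generations of block sequences in place of a subsequence.

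The proof of Theorem~\ref{th:counter} has two parts. First we realise a prescribed algebra of matrices as the operators ``near $\omega_1$'' on a space of functions on $[0,\omega_1)$. This part draws on several known ideas: the character on $\B(C(\omega_1))$ of Loy and Willis \cite{LW} and its description by closed unbounded sets \cite{KKL} (see also \cite{AB}), Edgar's long James space \cite{Ed}, lacunary weights as in \cite{MR}, and the prescription of an algebra by invariant subspaces \cite{Br}. Regular operators arise here much as they do for $\ell_2$-sums of James's space in \cite{GST}.

Secondly, we construct an algebra in which each element compresses almost to a scalar, together with an idempotent infinite matrix $E$ over it. We find two homomorphisms of the matrix algebra which send $E$ to $0$ and to the identity. They are the diagonal entries of a family of two-dimensional representations which becomes reducible at one point, as happens in dimension-drop algebras.

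\subsubsection*{Organisation.}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:diagonal} contains the reductions needed for Theorem~\ref{th:transfer}. Section~\ref{sec:realisation} gives the realisation result. The algebra and the idempotent are constructed in Section~\ref{sec:algebra}, and the two homomorphisms in Section~\ref{sec:homs}. The main theorems are deduced in Section~\ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:notation}

\subsection{Definitions and basic notation}
Scalars are real or complex, operators are bounded and linear, and $\B(X)$ is the algebra of operators on $X$. For $M\subseteq\N$ we write $P_M$ for the coordinate projection on $\ell_p(X)$, with the abbreviations $P_m$, $P_{\le n}$ and $P_{>n}$. The \emph{entries} of $T\in\B(\ell_p(X))$ are the operators $T_{nm}\in\B(X)$ of its matrix. Matrix units are denoted by $e_{ij}$. The symbol $\mathbb E$ denotes the average over independent signs $\theta_d$.

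\begin{definition}
An operator $S$ \emph{factors through} $T$ with constant $C$ if $S=ATB$ with $\norm A\norm B\le C$. A space $X$ has the \emph{$C$-PFP} if, for each $T\in\B(X)$, the identity factors with constant $C$ through $T$ or through $I-T$. It has the \emph{UPFP} if it has the $C$-PFP for some $C$.
\end{definition}

The Neumann series gives the following standard fact.

\begin{lemma}\label{lem:perturb}
Let $A,B,D,T\in\B(X)$ satisfy $AB=I$, $\norm A\norm B\le K$ and $\norm{ATB-D}\le\eps$. If the identity factors through $D$ or $I-D$ with constant $C<1/\eps$, then it factors through $T$ or $I-T$ with constant $KC/(1-C\eps)$.
\end{lemma}

\subsection{Regular operators}
A \emph{sequence lattice} is a Banach space $Y$ with a fixed normalised $1$-unconditional basis $(e_i)$. An operator $a$ between sequence lattices is \emph{regular} if the matrix $|a|$ of the moduli of its scalar entries is bounded. We write $\reg a$ for the norm of $|a|$. An operator $A$ on $\ell_\infty(Y)$ is called regular if $(Ay)_n=\sum_mA_{nm}y_m$ for all $y$ and $n$, and $|A|$ is bounded on the finitely supported vectors.

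\begin{lemma}\label{lem:tail}
Let $R$ be an operator from a $c_0$-sum of Banach spaces into $\ell_p$, where $p<\infty$, and let $\eps>0$. Then $R$ has norm at most $\eps$ on the vectors vanishing on a suitable finite set of coordinates.
\end{lemma}

\begin{proof}
Otherwise there are disjointly supported unit vectors $z_n$ with $\norm{Rz_n}>\eps$. They are equivalent to the basis of $c_0$, which contradicts Pitt's theorem.
\end{proof}

\section{Reduction to diagonal form}\label{sec:diagonal}

In this section $1\le p<\infty$, and $(J_{m,i})_{m,i\in\N}$ are contractions on a Banach space $X$. We assume that there are numbers $\gamma_N\to0$ such that
\begin{equation}\label{eq:H}
\mathbb E\Big\|\sum_{d=1}^N\theta_dJ_{m,i_d}x_d\Big\|^p\le N\gamma_N\max_d\norm{x_d}^p
\end{equation}
for all $m$, all distinct $i_1,\dots,i_N$ and all $x_1,\dots,x_N\in X$.

Let $W$ be a Banach space with projections $P_M$, $M\subseteq\N$, such that $P_MP_{M'}=P_{M\cap M'}$ and $\sum_d\norm{P_{M_d}w}^p\le\norm w^p$ for disjoint sets $M_d$. Fix an operator $T\colon\ell_p(X)\to W$. For finitely many vectors $z_d$ we have $z_d=\mathbb E(\theta_d\sum_c\theta_cz_c)$. Hence Jensen's inequality gives, for disjoint sets $M_d$,
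\begin{equation}\label{eq:signs}
\sum_d\norm{P_{M_d}Tz_d}^p\le\norm T^p\,\mathbb E\Big\|\sum_d\theta_dz_d\Big\|^p.
\end{equation}

Block sequences are normalised, infinite, and taken in the scalar space $\ell_p$. Let $a\in\ell_p$ and $I\subseteq\N$. We call $z\in\ell_p(X)$ \emph{$(a,I)$-dominated} if, for each $m$, we can write $z_m=J_{m,i}x$ with $i\in I$ and $\norm x\le|a(m)|$. We also put $B_{a,i}x=(a(m)J_{m,i}x)_m$ for $x\in X$.

\begin{lemma}[Backward reduction]\label{lem:backward}
Let $(v_l)$ be a block sequence, let $I$ be infinite and let $\eps>0$. There are an index $l$, a block sequence $(w_k)$ of $(v_j)$ and an infinite set $I'\subseteq I$ such that
\[
\norm{P_{\supp v_l}Tz}\le\eps\norm a
\]
whenever $a\in\operatorname{span}(w_k)$ and $z$ is $(a,I')$-dominated.
\end{lemma}

\begin{proof}
Suppose not. Choose $N$ with $\norm T^p\gamma_N<\eps^p$, and split $I$ into infinite sets $I_1,\dots,I_N$. Let $M_{d,k}$, for $d\le N$ and $k\in\N$, be the supports of distinct vectors $v_l$. Put $w^0_k=v_k$. For $d=1,\dots,N$ in turn, apply the failure of the lemma to tails of $(w_k^{d-1})_k$. This gives a block sequence $(w^d_k)_k$ of $(w^{d-1}_k)_k$ and $(w_k^d,I_d)$-dominated vectors $z_k^d$ with $\norm{P_{M_{d,k}}Tz_k^d}>\eps$.

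For every $d$, the vector $a=w_1^N$ is a finite sum $\sum_kc_k^dw_k^d$ with $\sum_k|c_k^d|^p=1$. Given $m$ and $d$, at most one of the vectors $c_k^dz_k^d$ has a non-zero $m$th coordinate. That coordinate is $J_{m,i}x$ with $i\in I_d$ and $\norm x\le|a(m)|$. We apply \eqref{eq:signs}, and then \eqref{eq:H} in each coordinate, to obtain
\[
N\eps^p\le\norm T^p\,\mathbb E\Big\|\sum_{d,k}\theta_{d,k}c_k^dz_k^d\Big\|^p\le\norm T^pN\gamma_N\sum_m|a(m)|^p<N\eps^p,
\]
a contradiction.
\end{proof}

The forward reduction is essentially that of \cite{Ac1}.

\begin{lemma}[Forward reduction]\label{lem:forward}
Let $\norm T^p\gamma_N<\eps^p$, let $b\in\ell_p$ be a unit vector, let $i_1,\dots,i_N$ be distinct, and let $M_1,\dots,M_N$ be disjoint. Then $\norm{P_{M_d}TB_{b,i_d}}\le\eps$ for some $d$.
\end{lemma}

\begin{proof}
For unit vectors $x_d\in X$, the inequalities \eqref{eq:signs} and \eqref{eq:H} give
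$\sum_d\norm{P_{M_d}TB_{b,i_d}x_d}^p\le\norm T^pN\gamma_N<N\eps^p$.
\end{proof}

\begin{proposition}[Reduction to diagonal operators]\label{prop:diagonal}
Given positive numbers $\eps_j$, there are a block sequence $(b_j)$, with supports $S_j$, and integers $i_j\le\min S_j$ with the following property. Writing $B_j=B_{b_j,i_j}$ and $S_{>j}=\bigcup_{l>j}S_l$, we have
\[
\norm{P_{S_{>j}}TB_j}\le\eps_j,\qquad\Big\|P_{S_j}T\sum_{l>j}B_lx_l\Big\|\le\eps_j\norm x\qquad(j\in\N,\ x\in\ell_p(X)).
\]
\end{proposition}

\begin{proof}
At stage $j$ we have a block sequence and an infinite set $I$, initially the unit vector basis and $\N$. Choose $N$ with $\norm T^p\gamma_N<\eps_j^p$. Discard finitely many blocks, so that the others are supported beyond the first $N$ elements of $I$. Lemma~\ref{lem:backward} gives a block $b_j$, a further block sequence $(w_k)$ and a set $I'$. We may assume that $(w_k)$ starts after $b_j$.

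Split $(w_k)$ into $N$ infinite subsequences. Apply Lemma~\ref{lem:forward} to $b_j$, the first $N$ elements of $I$, and the unions of the supports in each subsequence. This selects $i_j$ and one subsequence, and we continue with that subsequence and $I'$. The first estimate follows. The second holds because, for finitely supported $x$, the vector $\sum_{l>j}B_lx_l$ is $(\sum_{l>j}\norm{x_l}b_l,I')$-dominated.
\end{proof}

\section{Realisation of algebras of regular operators}\label{sec:realisation}

Let $\cA_0$ be a unital algebra of regular operators on a sequence lattice $Y$. Its \emph{hull} $\cA$ is the set of regular operators which, on each finite set of basis vectors, can be approximated in norm by elements of $\cA_0$. We consider the following condition.
\begin{enumerate}[label=(K)]
\item For all $a\in\cA$ and $\eps>0$, there are a scalar $\lambda$ and $u,v\in\cA_0$ such that $uv=I$, $\reg u\le1$, $\reg v\le1$ and $\reg{uav-\lambda I}<\eps$.
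\end{enumerate}

\begin{proposition}[Realisation]\label{prop:realisation}
Let $1\le p\le\infty$ and assume \textup{(K)}. There are a Banach space $X$ of density $\aleph_1$, a unital homomorphism $a\mapsto\tilde a$ from $\cA_0$ to $\B(X)$, and a unital homomorphism $\Phi\colon\B(\ell_p(X))\to\B(\ell_p(Y))$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\Phi(T)$ is regular and has its entries in $\cA$.
\item Let $M$ be a regular operator on $\ell_p(Y)$ with entries in $\cA_0$. If $p=\infty$, assume that each row has finitely many non-zero entries. Then $\widetilde M=(\widetilde M_{nm})$ is an operator on $\ell_p(X)$, and $\Phi(\widetilde M)=M$.
\item $X$ has the $C$-PFP for every $C>2$.
\end{enumerate}
\end{proposition}

\subsection{The space}
Let $\widehat Y=\ell_p(Y)$ if $p<\infty$, and $\widehat Y=c_0(Y)$ if $p=\infty$. We write its elements as $y=(y^j)_j$ and call the $y^j$ \emph{components}. For $a\in\B(Y)$ put $\hat a=\diag(a,a,\dots)$. Consider the countably many closed subspaces
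\begin{equation}\label{eq:subspaces}
\{0\},\quad\{y:y^j=0\},\quad\{y:y^j=y^{j'}\},\quad\overline{\{(ae_1,\dots,ae_j,0,\dots):a\in\cA_0\}}
\end{equation}
of $\widehat Y$. They are invariant under $\hat a$ for $a\in\cA_0$. List them as $(L_k)_{k\in\N}$, each infinitely often, with $L_1=\{0\}$. Put $N_k=(k!)^2$.

Let $\chi_\beta$ be the indicator function of $[0,\beta]$ in $[0,\omega_1)$, and let $S$ be the linear span of these functions. For $g\in S$ put
\[
\var_N(g)=\sup\Big\{\sum_{i=1}^N|g(\alpha_i)-g(\alpha_{i-1})|:\alpha_0\le\dots\le\alpha_N<\omega_1\Big\}.
\]
For $f\in S\otimes\widehat Y$, with scalar coordinates $f_i\in S$, define
\[
d_k(f)=\inf_{h\in S\otimes L_k}\big\|(\var_{N_k}(f_i-h_i))_i\big\|_{\widehat Y},\qquad\norm f=\big\|(d_k(f)/k!)_k\big\|_{\ell_p}.
\]
Let $X$ be the completion. Since $L_1=\{0\}$, we have $\norm{f(\alpha)}\le\norm f$. Applying a norming functional of $g$ in each coordinate shows that
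\begin{equation}\label{eq:dk}
d_k(g\otimes y)=\var_{N_k}(g)\dist(y,L_k).
\end{equation}

Two kinds of operators act on $X$. First, if $a$ is regular and $\hat a$ preserves all the $L_k$, then $\tilde a=I\otimes\hat a$ satisfies
\begin{equation}\label{eq:tilde}
\norm{\tilde a}\le\reg a.
\end{equation}
Secondly, a linear map $R\colon S\to S$ with $\var_N(Rg)\le c\var_N(g)$ for all $N$ and $g$ induces operators of norm at most $c$ on $X$ and on $\ell_p(X)$. With $c=1$ this applies to the following maps, each of which composes $g$ with a non-decreasing map into $[0,\omega_1]$, where $g(\omega_1)=0$:
\begin{itemize}
\item multiplication by $\chi_\beta$;
\item for a finite set $K$, the map $\Pi_Kg(\alpha)=g(\min(K\cap[\alpha,\omega_1)))$, with value $0$ for $\alpha>\max K$;
\item for a closed unbounded (club) set $D$ with increasing enumeration $\iota$, the maps $U_Dg=g\circ\iota$ and $V_D\chi_\beta=\chi_{\iota(\beta)}$, which satisfy $U_DV_D=I$.
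\end{itemize}
We have $\Pi_Kf\to f$ as $K$ increases, and $\Pi_Kf$ depends only on the values of $f$ on $K$. Thus $X$ is a space of continuous, eventually zero functions $[0,\omega_1)\to\widehat Y$. Its density is $\aleph_1$. We regard the elements of $\ell_p(X)$ as functions with values in $\ell_p(\widehat Y)$. They are coordinatewise continuous and eventually zero.

An \emph{oscillation of length $N$} is a function $o=\sum_{i=1}^N(-1)^i\chi_{\beta_i}$ with $\beta_1<\dots<\beta_N$. It satisfies $\var_M(o)=\min(M,N)$. We have
\begin{equation}\label{eq:lacunary}
\sum_j\frac{\min(N_j,N)}{j!}\le4\sqrt N,\qquad\sum_{j\ne k}\frac{\min(N_j,N_k)}{j!}\le\frac{4\,k!}{k}.
\end{equation}
In particular,
\begin{equation}\label{eq:sqrt}
\norm{o\otimes y}\le4\sqrt N\norm y\qquad(y\in\ell_p(\widehat Y)).
\end{equation}

\subsection{Operators on the space}

\begin{lemma}\label{lem:germ}
There is a unital homomorphism $\Gamma\colon\B(\ell_p(X))\to\B(\ell_p(\widehat Y))$ with the following property. For every $T$ and every countable set of vectors $y\in\ell_p(\widehat Y)$, there is a club $D$ such that, for those $y$,
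\begin{equation}\label{eq:germ}
U_DTV_D(g\otimes y)=g\otimes\Gamma(T)y\qquad(g\in S).
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$. For every $\varphi\in\ell_p(X)^*$, the function $\beta\mapsto\varphi(\chi_\beta\otimes y)$ converges as $\beta\to\omega_1$. Indeed, otherwise $|\varphi(o\otimes y)|$ would grow linearly in the length of suitable oscillations $o$, contrary to \eqref{eq:sqrt}. Since $\omega_1$ has uncountable cofinality, this function is eventually constant.

Put $h_\beta=T(\chi_\beta\otimes y)$. There are only countably many scalar coordinates, so for each $\alpha$ the vector $h_\beta(\alpha)$ has an eventual value $h(\alpha)$. By the usual closure argument there is a club $D$ of limit ordinals such that, whenever $\alpha<\beta\in D$, we have $h_\beta(\alpha)=h(\alpha)$ and $h_\alpha$ vanishes on $[\beta,\omega_1)$. Hence $h$ is coordinatewise continuous on $[0,\omega_1)$, and therefore eventually constant. Define
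\[
\Gamma(T)y=\lim_{\alpha}\lim_{\beta}T(\chi_\beta\otimes y)(\alpha).
\]
This is bounded and linear in $T$ and in $y$, and $\Gamma(I)=I$. Remove an initial segment of $D$, so that $h$ is constant from $\delta=\min D$ on. Then
\begin{equation}\label{eq:decomp}
T(\chi_\beta\otimes y)=\chi_\beta\otimes\Gamma(T)y+f+f_\beta\qquad(\beta\in D).
\end{equation}
Here $f=\chi_\delta h_\delta-\chi_\delta\otimes\Gamma(T)y$ vanishes from $\delta$ on, and $f_\beta$ is supported strictly between $\beta$ and the next point of $D$. This gives \eqref{eq:germ} for $D$ and for all smaller clubs. For countably many $y$ we intersect the clubs.

We claim that, for each functional $\varphi$, the eventual value $c$ of $\varphi(f_\beta)$ is zero. This value exists by \eqref{eq:decomp}. Take a set $K=\{\beta_1<\dots<\beta_{2N}\}$ of large points of $D$. By \eqref{eq:decomp} and \eqref{eq:sqrt}, $\norm{\sum_i(-1)^if_{\beta_i}}=O(\sqrt N)$. Put $\theta(\alpha)=(-1)^{|K\cap[0,\alpha)|}$. If $g\in S$ vanishes on $K$, then
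\[
\var_N(\theta g)\le\var_{2N}(g)\le2\var_N(g),
\]
and the same holds with any positive integer in place of $N$. To see this, insert a point of $K$ into each increment across which $\theta$ changes. Thus $\theta(I-\Pi_K)$ has norm at most $4$ on $\ell_p(X)$. It sends $\sum_i(-1)^if_{\beta_i}$ to $\sum_if_{\beta_i}$. Hence $2N|c|=O(\sqrt N)$, and $c=0$.

Now apply an operator $T'$ to \eqref{eq:decomp}, evaluate at $\alpha$, and let first $\beta$ and then $\alpha$ tend to $\omega_1$. The term $T'f_\beta$ disappears by the claim, and $T'f$ is eventually zero. So $\Gamma(T'T)=\Gamma(T')\Gamma(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realisation}]
(a) Let $L$ be one of the subspaces \eqref{eq:subspaces}, and let $y\in\ell_p(L)$. Choose $k$ with $L_k=L$, and apply \eqref{eq:germ} to an oscillation of length $N_k$. By \eqref{eq:dk} and \eqref{eq:lacunary}, for every $n$,
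\[
k!\,\dist\big((\Gamma(T)y)_n,L\big)\le\frac{4\,k!}k\norm T\norm y.
\]
Since $k$ can be arbitrarily large, $\Gamma(T)$ preserves $\ell_p(L)$.

The second and third families in \eqref{eq:subspaces} now show that $\Gamma(T)$ acts on each component by one and the same operator $\Phi(T)\in\B(\ell_p(Y))$. Clearly $\Phi$ is a unital homomorphism. By the fourth family, each entry of $\Phi(T)$ can be approximated by elements of $\cA_0$ on finite sets of basis vectors. If $p=\infty$ and $y\in\ell_\infty(Y)$, the vector with components $(P_{>j}y)_j$ belongs to $\ell_\infty(c_0(Y))$. So does its image under $\Gamma(T)$. Thus $P_n\Phi(T)P_{>j}y\to0$ as $j\to\infty$, and $\Phi(T)$ acts according to its matrix.

To prove regularity, let $y=\sum_{i=1}^ny_ie_i\ge0$, where $e_1,\dots,e_n$ now denote distinct coordinate vectors of $\ell_p(\widehat Y)$. Take $k\ge n$ with $L_k=\{0\}$, and oscillations $o_1,\dots,o_n$ of length $N_k/n$ built on disjoint sets of ordinals. Then $\var_{N_k}(\sum c_io_i)=(N_k/n)\sum|c_i|$ for all scalars $c_i$. Applying \eqref{eq:germ} to $\sum_io_i\otimes y_ie_i$ gives
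\[
\frac{k!}n\big\||\Gamma(T)|y\big\|\le\Big(\frac{k!}n+\frac{4\,k!}k\Big)\norm T\norm y.
\]
Letting $k\to\infty$, we conclude that $\Phi(T)$ is regular.

(b) The entries $\widehat M_{nm}$ preserve every $L_k$, and $|M|$ acts componentwise on $\ell_p(\widehat Y)$ with the same norm. Hence, for finitely supported $f=(f_m)$,
\[
\big\|(d_k((\widetilde Mf)_n))_n\big\|_{\ell_p}\le\reg M\big\|(d_k(f_m))_m\big\|_{\ell_p}.
\]
Divide by $k!$ and take the $\ell_p$-norm in $k$. This shows that $\widetilde M$ is bounded; for $p=\infty$ we use here that its rows are finite. The definition of $\Gamma$ gives $\Phi(\widetilde M)=M$.

(c) Regard $T\in\B(X)$ as acting on the first coordinate of $\ell_p(X)$. Apply \eqref{eq:germ} to the basis of $\widehat Y$. By the proof of (a), $U_DTV_D=\tilde a$ for some $a\in\cA$ such that $\hat a$ preserves all the $L_k$. Choose $u,v,\lambda$ by (K). Then \eqref{eq:tilde} gives $\norm{\tilde uU_DTV_D\tilde v-\lambda I}<\eps$. Since $\max(|\lambda|,|1-\lambda|)\ge1/2$, Lemma~\ref{lem:perturb} gives the constant $2/(1-2\eps)$.
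\end{proof}

\section{An algebra with a triangular idempotent}\label{sec:algebra}

In this section and the next, $1\le p<\infty$ is fixed.

\subsection{Generators and relations}
The \emph{letters} are symbols $s_{nm}$ and $t_{nm}$, where $n<m$. Such a letter $x$ has \emph{row} $n$ and \emph{column} $\col x=m$. Consider the monoid with zero generated by the letters and by symbols $u_j,v_j$, $j\in\N$, subject to
\begin{equation}\label{eq:relations}
u_jv_j=1,\qquad u_ju_i=u_jv_i=u_j\quad(i<j),\qquad u_jx=0\quad(\col x\le j).
\end{equation}
Let $G$ be the set of its non-zero elements, and let $\mathcal W$ be the set of finite words in the letters. Deleting all $u_j$ and $v_j$ from $g\in G$ leaves a well-defined word in $\mathcal W$, the \emph{pattern} of $g$. For fixed $g$ and all large $j$,
\begin{equation}\label{eq:kill}
u_jg=u_j\ \text{ if the pattern of $g$ is empty},\qquad u_jg=0\ \text{ otherwise}.
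\end{equation}

Let $s=(s_{nm})$ and $t=(t_{nm})$. These are strictly upper triangular matrices over the algebra spanned by $G$. So every formal power series in two non-commuting variables can be evaluated at $(s,t)$, each entry being a finite sum. Put
\begin{equation}\label{eq:E}
E=\begin{pmatrix}E_{11}&E_{12}\\E_{21}&E_{22}\end{pmatrix}=\begin{pmatrix}1\\s\end{pmatrix}(1+ts)^{-1}\begin{pmatrix}1&t\end{pmatrix}.
\end{equation}
Then $E^2=E$. We use $E_{ab}$ both for the power series and for the resulting infinite matrix.

\subsection{Models}
Let $H=\N\times\N$, and call the first coordinate of $h\in H$ its \emph{level}. Choose an injection of $H$ which fixes the points of level greater than $j+1$ and maps the remaining points onto level $j+1$. Let $v_j$ act on $\ell_p(H)$ as the induced isometry, and $u_j$ as its transpose. The relations \eqref{eq:relations} not involving letters hold, and $u_j$ vanishes on the levels at most $j$.

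Put $\cV=\ell_p(\ell_p(H))=\ell_p(\N\times H)$. We call $n$ the \emph{outer index} of $(n,h)$. The projections $P_M$ on $\cV$ refer to the outer index.

\begin{definition}
A \emph{chain of length $r\ge0$} is a family $F=(F_{ji})_{0\le i<j\le r}$ of finitely supported rational matrices on $\cV$, with $\reg{F_{ji}}\le1$, for which there are integers $d_0>\dots>d_r\ge0$ with the following property. If $F_{ji}$ is non-zero in row $(n,h)$ and column $(m,h')$, then
\[
d_j<n\le d_{j-1},\qquad\operatorname{level}(h)\le d_{j-1},\qquad m>d_i.
\]
For $K=\{i_0<\dots<i_q\}\subseteq\{0,\dots,r\}$, the restriction $F|_K$ is a chain of length $q$.
\end{definition}

Let $F$ be a chain of length $r$, and let $\sigma_{ji},\tau_{ji}$, for $0\le i<j\le r$, be rational $2\times2$ matrices. On $\ell_p(H)\otimes\ell_p^{r+1}\otimes\ell_p^2$, with the $\ell_p$-norm, let $u_j$ and $v_j$ act on the first factor. Let the letters act as the entries of the operators
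\begin{equation}\label{eq:model}
s=\sum_{i<j}F_{ji}\otimes e_{ji}\otimes\sigma_{ji},\qquad t=\sum_{i<j}F_{ji}\otimes e_{ji}\otimes\tau_{ji}
\end{equation}
on $\cV\otimes\ell_p^{r+1}\otimes\ell_p^2$. A letter of column $m$ maps into the levels below $m$, so all the relations \eqref{eq:relations} hold. We call this representation a \emph{model} if $\reg{E_{ab}}\le11$ in it for all $a,b$.

There are countably many models. Let $Y_1$ be their $\ell_p$-sum, and let $\rho$ be the direct sum of the actions. We have $s=E_{21}E_{11}^{-1}$ and $t=E_{11}^{-1}E_{12}$, and $E_{11}$ is triangular with unit diagonal. So each letter is a fixed polynomial in the entries of the $E_{ab}$, and hence $\rho(x)$ is regular on $Y_1$. The definition of a chain has two further consequences.
\begin{enumerate}[label=(M\arabic*)]
\item The elements of $G$ which act non-trivially on a given model have only finitely many patterns.
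\item If $\rho(g)\ne0$, the rows of the letters in the pattern of $g$ strictly decrease from right to left.
\end{enumerate}

\subsection{The sequence lattice}
We add two summands to $Y_1$, whose purpose is to keep the hull small. Choose $\eta_x>0$ for the letters $x$, with $\sum_x\eta_x\le1/2$, and put $\kappa_x=\eta_x/(1+\reg{\rho(x)})$. Extend $\eta$ and $\kappa$ multiplicatively to $\mathcal W$, and then to $G$ through patterns. Define
\[
Z=c_0(\N\times\mathcal W;Y_1),\qquad Y=\ell_1(G)\oplus_1Y_1\oplus_1Z.
\]
On $\ell_1(G)$ put $g\delta_h=\eta_g\delta_{gh}$, where $\delta_0=0$. On $Y_1\oplus Z$ let $u_j$ and $v_j$ act coordinatewise by $\rho$, and let a letter $x$ act by
\[
x(y,z)=\Big(\rho(x)(y+z_{\col x,\emptyset}),\ \big(\kappa_x\rho(x)z_{m,\bx x}\big)_{m,\bx}\Big).
\]
By induction, a product $g$ of generators with pattern $x_r\cdots x_1$ acts by
\begin{equation}\label{eq:action}
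\begin{split}
g(y,z)=\Big(&\rho(g)\Big(y+\sum_{i=1}^r\kappa_{x_{i-1}\cdots x_1}z_{\col x_i,\,x_{i-1}\cdots x_1}\Big),\\
&\big(\kappa_g\rho(g)z_{m,\,\bx x_r\cdots x_1}\big)_{m,\bx}\Big).
\end{split}
\end{equation}
Thus the relations hold on $Y$. Let $\cA_0$ be the span of the resulting regular operators, and let $\cA$ be its hull. The operators $u_j$ and $v_j$ are positive contractions.

\begin{lemma}\label{lem:Ebounded}
Each $E_{ab}$ is a regular operator on $\ell_p(Y)$.
\end{lemma}

\begin{proof}
On $\ell_p(Y_1)$ this is the definition of a model. On $\ell_p(\ell_1(G))$ we have $\reg s+\reg t\le1/2$, and the same bound holds for the blocks $s_Z,t_Z$ of $s,t$ from $\ell_p(Z)$ to itself. In both cases the power series converge absolutely.

It remains to treat the block from $\ell_p(Z)$ to $\ell_p(Y_1)$. Define a positive contraction between these spaces by $(\Delta z)_m=(z_m)_{m,\emptyset}$. The corresponding blocks of $s$ and $t$ are $\rho(s)\Delta$ and $\rho(t)\Delta$. So the block of a power series $f=\sum_wf_ww$ is, entry by entry,
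\[
\sum_{w'}\rho\Big(\sum_{w''\ne\emptyset}f_{w''w'}w''\Big)\,\Delta\,w'(s_Z,t_Z).
\]
Each of $E_{11}-1,E_{12},E_{21},E_{22}$ is the sum, with alternating signs, of all non-empty alternating words with a prescribed first and last variable. Hence, for $f=E_{ab}$, the inner sum is either zero or, up to sign, one of these four series. Its regular norm is at most $12$, and $\sum_{w'}\reg{w'(s_Z,t_Z)}\le2$.
\end{proof}

\begin{lemma}[The hull is small]\label{lem:hull}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $c=(c_l)_l\colon Y\to\ell_p(Y)$ be regular, with all $c_l\in\cA$. Its restriction $Y_1\to\ell_p(Y_1)$ is a limit, in the regular norm, of finitely supported columns with entries in $\operatorname{span}\rho(G)$.
\item Condition \textup{(K)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\cA$ write $a\delta_1=\sum_ga(g)\eta_g\delta_g$, so that $\sum_g|a(g)|\eta_g<\infty$. For each basis vector $e$ of $Y$ we have $\sup_g\norm{ge}/\eta_g<\infty$. This is clear on $\ell_1(G)$, and it follows from (M1) and \eqref{eq:action} on the other summands. Approximating $a$ on $\{\delta_1,e\}$, we obtain
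\begin{equation}\label{eq:expansion}
ae=\sum_ga(g)\,ge.
\end{equation}

(a) Let $\mathcal P$ be the closure, in the regular norm, of the finitely supported columns whose entries are combinations of operators $\rho(g)$ with $g$ of non-empty pattern. For $\bx\in\mathcal W$ put $c_{\bx}=(\sum_gc_l(g)\rho(g))_l$, summing over the $g$ of pattern $\bx$. These $\rho(g)$ have bounded regular norms, and $\sum_l\norm{c_l\delta_1}^p<\infty$. Therefore $c_\emptyset$ can be approximated as required, and $c_{\bx}\in\mathcal P$ for $\bx\ne\emptyset$.

Let $c_{[\bx]}$ be the matrix obtained by summing instead over all $g$ whose pattern ends, on the right, with $\bx$. Let $c_{m,\bx}$ be the finite sum $\sum_{\col x=m}c_{[x\bx]}$. By \eqref{eq:action} and \eqref{eq:expansion}, the block of $c$ from $Z$ to $\ell_p(Y_1)$ is
\begin{equation}\label{eq:R}
Rz=\sum_{m,\bx}\kappa_{\bx}\,c_{m,\bx}\,z_{m,\bx}.
\end{equation}
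Apply Lemma~\ref{lem:tail} to $|R|$. Fix $\bx$, and test on vectors $z$ which equal one vector $y\ge0$ at the coordinates $(m,\bx)$ with $M<m\le M'$ and vanish elsewhere. This shows that the series in
\begin{equation}\label{eq:recursion}
c_{[\bx]}=c_{\bx}+\sum_mc_{m,\bx}
\end{equation}
converges in the regular norm. Consequently, if $\bx\ne\emptyset$ and $c_{[\bx]}\notin\mathcal P$, then $c_{[x\bx]}\notin\mathcal P$ for some letter $x$. By (M2), repeating this would give an infinite decreasing sequence of rows. So $c_{[\bx]}\in\mathcal P$ for all $\bx\neq\emptyset$, and every $c_{m,\bx}$ belongs to $\mathcal P$. Now \eqref{eq:recursion} with $\bx=\emptyset$ proves (a).

(b) Let $a\in\cA$. Let $a^0=\sum a(g)g$ and $\lambda=\sum a(g)$, both summed over the $g$ of empty pattern. These series converge absolutely, so $\reg{u_j(a^0-\lambda I)}\to0$ by \eqref{eq:kill}.

We check that $\reg{u_j(a-a^0)}\to0$, block by block, again using \eqref{eq:kill}. On $\ell_1(G)$, and from $Z$ to $Z$, the block of $g$ has regular norm at most $\eta_g$, so the series \eqref{eq:expansion} converges absolutely. On $Y_1$, the proof of (a), applied to a column with the single entry $a$, shows that the block of $a-a^0$ belongs to $\mathcal P$. The block \eqref{eq:R} is approximated in the regular norm by finitely many of its terms, by Lemma~\ref{lem:tail}, and their coefficients belong to $\mathcal P$. All other blocks vanish. Thus $\reg{u_jav_j-\lambda I}\to0$.
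\end{proof}

\section{Two homomorphisms on matrix operators}\label{sec:homs}

Throughout this section, $\mathbb M$ is a unital algebra of regular operators on $\ell_p(Y)$, with entries in $\cA$, which contains the four operators $E_{ab}$.

\subsection{Coefficients}
Each $A\in\mathbb M$ preserves the subspace $\cV\otimes\ell_p^{r+1}\otimes\ell_p^2$ belonging to a model. There it is a lower triangular matrix of blocks $A^{ji}\in\B(\cV\otimes\ell_p^2)$, where $0\le i\le j\le r$.

Let $w=w_r\cdots w_1$ be a word in the variables $s,t$, and let $F$ be a chain of length $r$. Put $\sigma_{j,j-1}=I/2$ if $w_j=s$, put $\tau_{j,j-1}=I/2$ if $w_j=t$, and let all other $\sigma_{ji},\tau_{ji}$ be zero. Then $\reg s,\reg t\le1/2$, so this is a model. We call it the \emph{test model} of $(F,w)$. Define $A_w(F)\in\B(\cV)$ to be $2^r$ times the upper left entry of the $2\times2$ operator matrix $A^{r0}$ in this model.

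In an arbitrary model we have
\begin{equation}\label{eq:blocks}
A^{ji}=\sum_{K=\{i=i_0<\dots<i_q=j\}}\ \sum_{|w|=q}A_w(F|_K)\otimes w_K.
\end{equation}
Here $w_K$ is the product obtained from $w$ by replacing $w_l$ by $\sigma_{i_li_{l-1}}$ if $w_l=s$, and by $\tau_{i_li_{l-1}}$ if $w_l=t$. Indeed, if $A$ has one non-zero entry and that entry lies in $G$, the formula follows by multiplying out \eqref{eq:model}. The general case follows entry by entry from \eqref{eq:expansion}.

Applying \eqref{eq:blocks} and \eqref{eq:model} in test models, we get, for $A,B\in\mathbb M$ and for $f=\sum f_ww$ equal to one of the $E_{ab}$,
\begin{align}
(AB)_w(F)&=\sum_{j=0}^rA_{w_r\cdots w_{j+1}}(F|_{[j,r]})\,B_{w_j\cdots w_1}(F|_{[0,j]}),\label{eq:product}\\
f(s,t)_w(F)&=f_w\,F_{r,r-1}\cdots F_{10}.\label{eq:fw}
\end{align}

Call a bounded function $\phi$ from the chains of length $r$ to $\B(\cV)$ \emph{tame} if, for each $m$, the function $\phi(F)P_m$ is a uniform limit of finite sums of functions
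\[
F\mapsto P_n\,c_qF_{j_qi_q}\cdots c_1F_{j_1i_1}c_0\qquad(n\in\N,\ q\ge0,\ c_0,\dots,c_q\in\B(\cV)).
\]
The tame functions form an algebra which contains $I$ and the functions $F_{ji}$. They remain tame after composition with a restriction $F\mapsto F|_K$. Each $A_w$ is tame, by Lemma~\ref{lem:hull}(a). Every tame function satisfies
\begin{equation}\label{eq:columns}
\lim_{n\to\infty}\sup_F\norm{P_{>n}\phi(F)P_m}=0\qquad(m\in\N).
\end{equation}

\subsection{Limits along chains}
The next lemma provides a limit in which all the $F_{ji}$ become the identity.

\begin{lemma}\label{lem:limit}
There are a non-zero unital Banach algebra $\cD$ and, for each $r\ge0$, an ultrafilter $\cU_r$ on the chains of length $r$ and a linear map $\Lambda_r$ from the tame functions to $\cD$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\norm{\Lambda_r(\phi)}\le\lim_{\cU_r}\norm{\phi(F)}$;
\item $\lim_{\cU_r}\reg{F_{lj}F_{ji}-F_{li}}=0$ for $i<j<l$;
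\item $\Lambda_r\big(\psi(F|_{[j,r]})\phi(F|_{[0,j]})\big)=\Lambda_{r-j}(\psi)\Lambda_j(\phi)$;
\item $\Lambda_r(\phi(F|_K))=\Lambda_q(\phi)$ for $K=\{0=i_0<\dots<i_q=r\}$;
\item $\Lambda_0(I)=\Lambda_1(F_{10})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find maps $\Lambda_r'$ into a unital Banach algebra $\cD'$ which satisfy (i)--(iv) and $\Lambda'_0(I)=1$, and for which $Q=\Lambda_1'(F_{10})$ is non-zero and
\begin{equation}\label{eq:Q}
Q\Lambda'_r(\phi)(1-Q)=0\qquad\text{for all tame }\phi.
\end{equation}
Indeed, $Q$ is then an idempotent of norm one, and we can take $\cD=Q\cD'Q$ and $\Lambda_r=Q\Lambda_r'$.

Below, limits over integers are taken along a fixed free ultrafilter $\cU$. Limits over a directed set are taken along a fixed ultrafilter containing its tails. In an iterated limit, the rightmost limit is taken first.

\smallskip\noindent\emph{The case $1<p<\infty$.}
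The ultrapower $\cH=\cV_{\cU}$ is an $L_p$-space, and its dual is $(\cV^*)_{\cU}$; see \cite{He}. Put $\cD'=\B(\cH)$. The band projections on $\cH$ induced by the $P_{>n}$ decrease strongly to a band projection $Q\ne0$. Conditional expectations on the $L_p$-space $Q\cH$ give a net of finite-rank operators
\[
Q_\alpha=\sum_\nu\xi_{\alpha,\nu}\otimes\xi_{\alpha,\nu}^*
\]
with $Q_\alpha\to Q$ and $Q_\alpha^*\to Q^*$ strongly. For fixed $\alpha$, the $\xi_{\alpha,\nu}$ are disjoint positive unit vectors in $Q\cH$, and so are the $\xi^*_{\alpha,\nu}$ in $Q^*\cH^*$. Choose representing sequences $\xi_{\alpha,\nu}(k)$ and $\xi^*_{\alpha,\nu}(k)$ of finitely supported rational vectors of norm at most one, disjoint for different $\nu$. Since the vectors lie in the ranges of $Q$ and $Q^*$, we can arrange that the least outer index in the support tends to infinity along $\cU$. Put
\[
F_{ji}=\sum_\nu\xi_{\alpha_j,\nu}(k_j)\otimes\xi^*_{\alpha_j,\nu}(k_i),\qquad\operatorname{Lim}=\lim_{\alpha_r}\cdots\lim_{\alpha_1}\lim_{k_r}\cdots\lim_{k_0}.
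\]
By disjointness, $\reg{F_{ji}}\le1$. Since $k_{j-1}$ is chosen after $k_j$ and after all the $\alpha$'s, almost every choice of parameters gives a chain. So $\operatorname{Lim}$ induces an ultrafilter $\cU_r$. Define
\[
\langle\Lambda_r'(\phi)\xi,\xi^*\rangle=\operatorname{Lim}\langle\phi(F)\xi(k_0),\xi^*(k_r)\rangle\qquad(\xi\in\cH,\ \xi^*\in\cH^*).
\]
Then (i) holds, $\Lambda'_0(I)=I$, and $\Lambda_1'(F_{10})=\lim_\alpha Q_\alpha=Q$. Property (iv) holds because unused variables can be deleted from the iterated limit.

After the limits over the $k$'s, the norm in (ii) is at most
\[
\sum_\nu\norm{Q_{\alpha_j}^*\xi^*_{\alpha_l,\nu}-\xi^*_{\alpha_l,\nu}}.
\]
This tends to zero, because the limit over $\alpha_j$ is taken with $\alpha_l$ fixed.

For (iii), first fix the $\alpha$'s. The operator $\psi(F|_{[j,r]})$ does not depend on $k_0,\dots,k_{j-1}$. The limits over these variables therefore replace $\phi(F|_{[0,j]})\xi(k_0)$ by its weak limit $\xi'(k_j)\in\cV$. The sequence $\xi'$ represents the image of $\xi$ under the operator which the $k$-limits associate with $\phi$. This proves (iii) for fixed $\alpha$'s. The two factors depend on $\alpha_{j+1},\dots,\alpha_r$ and on $\alpha_1,\dots,\alpha_j$ respectively. Hence (iii) follows from the separate continuity of multiplication in the weak operator topology.

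Finally, \eqref{eq:columns} gives $Q\Lambda_r'(\phi)P_m=0$ for all $m$. Since $I-Q=\sum_mP_m$ strongly, \eqref{eq:Q} follows.

\smallskip\noindent\emph{The case $p=1$.}
Let $\cD'=\B(\cV)^{**}$ with the first Arens product. Thus the product of the weak$^*$ limits of bounded families $(S_\mu)$ and $(T_\nu)$ is $\lim_\mu\lim_\nu S_\mu T_\nu$.

Let $\alpha$ range over the finite partitions of $\N\times H$, directed by refinement. Call a cell $C$ \emph{unbounded} if its outer indices are unbounded. For such a cell and $k\in\N$, choose $\nu(C,k)\in C$ with outer index greater than $k$. Define the contraction
\[
F(\alpha,k,n)=\sum_{C\in\alpha\text{ unbounded}}(e_{\nu(C,k)}\otimes1_C)\,P_{>n}.
\]
Let $\Pi_M$ be finite-rank coordinate projections which increase to the identity of $\cV$. Put
\[
F_{ji}=F(\alpha_j,k_j,n_i)\Pi_M,\qquad\operatorname{Lim}=\big(\lim_{\alpha_r}\lim_{k_r}\lim_{n_{r-1}}\big)\cdots\big(\lim_{\alpha_1}\lim_{k_1}\lim_{n_0}\big)\lim_M.
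\]
For almost all parameters this is a chain, with $d_i=n_i$ for $i<r$ and $d_r=0$. Moreover, $F_{lj}F_{ji}=F_{li}$ for almost all parameters, because $\alpha_j$ refines $\alpha_l$. This defines $\cU_r$ and gives (ii).

If $\phi$ is tame, then $\phi(F)$ converges strongly as $M\to\infty$, to an operator $\phi_\infty$ depending on the other parameters. Let $\Lambda_r'(\phi)$ be the iterated weak$^*$ limit of $\phi_\infty$. Properties (i) and (iv) are immediate, and (iii) is the definition of the Arens product. The functional $T\mapsto\lim_m\langle Te_{(m,h)},1\rangle$, with $h$ fixed, takes the value $1$ at every $F(\alpha,k,n)$. Hence $Q\ne0$.

The left side of \eqref{eq:Q} is the iterated weak$^*$ limit of
\[
S\big(I-F(\alpha,k,n)\big),\qquad S=F(\alpha',k',n')\phi_\infty,
\]
with the primed parameters outermost and $\alpha,k,n$ innermost. The matrix $S$ has finitely many non-zero rows, and each is a bounded function on $\N\times H$. Once these functions are almost constant on the cells of $\alpha$, the operator $SF(\alpha,k,n)$ is close in norm to $SP_{>n}$ for all large $n$. So we may replace the displayed operator by $SP_{\le n}$.

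Fix $\alpha'$ and $k'$. The operators $SP_{\le n}$ then lie in the space of operators $T$ with $\norm{TP_m}\to0$. As $p=1$, this space is the $c_0$-sum of the spaces of its columns. The $m$th column of $SP_{\le n}$ has norm at most $\sup_F\norm{P_{>n'}\phi(F)P_m}$, which tends to zero as $n'\to\infty$ by \eqref{eq:columns}. A bounded, coordinatewise norm-null family in a $c_0$-sum is weakly null. This proves \eqref{eq:Q}.
\end{proof}

\subsection{Evaluation}

\begin{proposition}\label{prop:homs}
There are unital homomorphisms $\pi_0,\pi_1\colon\mathbb M\to\cD$ such that $\pi_0(E_{ab})=0$ and $\pi_1(E_{ab})=\delta_{ab}1$ for all $a,b$.
\end{proposition}

\begin{proof}
Put $\bar A=\sum_w\Lambda_{|w|}(A_w)\,w$. This is a formal power series with coefficients in $\cD$, in variables $s,t$ which commute with $\cD$. By \eqref{eq:product}, \eqref{eq:fw} and Lemma~\ref{lem:limit}(iii) and (v), the map $A\mapsto\bar A$ is a unital homomorphism which sends the operator $E_{ab}$ to the power series $E_{ab}$.

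We substitute for $(s,t)$ two pairs of $2\times2$ matrices of power series in $z$:
\[
(\sigma,\tau)=\Big(\frac{2z}{1-4z^2}e_{12},\ 2z\,e_{21}\Big),\qquad(\sigma',\tau')=\Big(2z\,e_{12},\ \frac{2z}{1-4z^2}e_{21}\Big).
\]
At the first pair, \eqref{eq:E} gives
\begin{equation}\label{eq:values}
\begin{aligned}
E_{11}&=\diag(1,1-4z^2),&E_{12}&=2z(1-4z^2)e_{21},\\
E_{21}&=2z\,e_{12},&E_{22}&=4z^2e_{11}.
\end{aligned}
\end{equation}
At the second pair, the factor $1-4z^2$ moves from $E_{12}$ to $E_{21}$. In both cases each $E_{ab}$ is a polynomial, and the regular norms of its coefficients sum to at most $10$.

We claim that $\bar A(\sigma,\tau)$ has bounded Taylor coefficients for every $A\in\mathbb M$. Fix $r$, and in \eqref{eq:model} let $\sigma_{ji}$ and $\tau_{ji}$ be the coefficients of $z^{j-i}$ in $\sigma$ and $\tau$. By Lemma~\ref{lem:limit}(ii), up to an error whose regular norm tends to zero along $\cU_r$, the $(j,i)$ block of $E_{ab}$ is $F_{ji}$ tensored with the coefficient of $z^{j-i}$ in \eqref{eq:values}. Here $F_{ii}=I$. Summing over the diagonals gives $\lim_{\cU_r}\reg{E_{ab}}\le10$, so $\cU_r$-almost every chain gives a model.

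In these models $\norm{A^{r0}}\le\norm A$. Apply $\Lambda_r$ to the four entries of the right side of \eqref{eq:blocks}, with $(j,i)=(r,0)$. By Lemma~\ref{lem:limit}(iv), the result is $\sum_K\sum_w\Lambda_{|w|}(A_w)\otimes w_K$, which is the coefficient of $z^r$ in $\bar A(\sigma,\tau)$. By Lemma~\ref{lem:limit}(i), its entries have norm at most $\norm A$. This proves the claim, and the same argument applies to $(\sigma',\tau')$.

Both series therefore converge absolutely at $z=1/2$. The two pairs are conjugate by $\diag(1,1-4z^2)$, so
\[
\bar A(\sigma,\tau)_{21}=(1-4z^2)\,\bar A(\sigma',\tau')_{21}.
\]
The right side vanishes at $z=1/2$. Hence evaluating $\bar A(\sigma,\tau)$ at $z=1/2$ gives a unital homomorphism from $\mathbb M$ to the upper triangular $2\times2$ matrices over $\cD$. Let $\pi_1$ be its upper left entry and $\pi_0$ its lower right entry. The required values are read off from \eqref{eq:values}.
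\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
Under (i), factor the identity of $\ell_q^m(X)$ through $X$. For $i\le m$, let $J_{m,i}$ and $R_{m,i}$ be the operators on $X$ obtained from the inclusion of, and the projection onto, the $i$th coordinate. Let both be zero for $i>m$. Under (ii), put $J_{m,i}=R_{m,i}=I$. In each case these operators are uniformly bounded, and $R_{m,i}J_{m,i}=I$ for $i\le m$. Let $T\in\B(\ell_p(X))$.

Suppose first that $q>p$, or that $X$ has type greater than $p$. Normalise so that $\norm{J_{m,i}}\le1$ and $\norm{R_{m,i}}\le K$. Then \eqref{eq:H} holds with $\gamma_N=O(N^{p/q-1})$, where in case (ii) $q$ denotes the type. Apply Proposition~\ref{prop:diagonal} with $W=\ell_p(X)$. Let $b_j^*$ be a norming functional of $b_j$ supported on $S_j$, and put
\[
A_jz=\sum_mb_j^*(m)R_{m,i_j}z_m,\qquad Az=(A_jz)_j,\qquad Bx=\sum_jB_jx_j.
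\]
Then $AB=I$ and $\norm A\norm B\le K$. Let $D=\diag(A_jTB_j)$. Estimating the part of $ATB$ below the diagonal by columns, and the part above it by rows, we get
\begin{equation}\label{eq:almostdiag}
\norm{ATB-D}\le2K\sum_j\eps_j.
\end{equation}

Suppose next that $q<p$, or that $X^*$ has type greater than $p'$. Normalise so that $\norm{R_{m,i}}\le1$ and $\norm{J_{m,i}}\le K$. Now the operators $R_{m,i}^*$ satisfy \eqref{eq:H} with exponent $p'<\infty$. Apply Proposition~\ref{prop:diagonal} to the restriction of $T^*$ to $\ell_{p'}(X^*)$, with $W=\ell_p(X)^*$ and the projections $P_M^*$. Call the resulting blocks $b_j^*\in\ell_{p'}$, choose norming unit vectors $b_j\in\ell_p$ on the same supports, and define $A$, $B$ and $D$ as before. For $p=\infty$ the sum defining $B$ is taken coordinatewise. By duality,
\[
\norm{A_jTP_{S_{>j}}}\le\eps_j,\qquad\norm{(A_lTP_{S_j}z)_{l>j}}\le\eps_j\norm z.
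\]
These estimates again give \eqref{eq:almostdiag}. This includes $p=\infty$, because the first estimate controls the whole tail and not only its matrix entries.

Let $X$ have the $C$-PFP, and choose the $\eps_j$ so that the bound in \eqref{eq:almostdiag} is at most $1/(2C)$. The same alternative of the $C$-PFP holds for infinitely many of the operators $A_jTB_j$. We keep only those $j$. Taking the direct sum of the factorisations, with the norms of the two factors balanced, we see that the identity factors through $D$ or $I-D$ with constant $C$. By Lemma~\ref{lem:perturb}, $\ell_p(X)$ has the $2KC$-PFP. It is primary by the decomposition method.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
A self-similar space either is isomorphic to its $\ell_p$-sum, in which case there is nothing to prove, or satisfies condition (i). The space $C[0,1]^*$ has the UPFP \cite{Ac2} and is isomorphic to its $\ell_1$-sum. The spaces $X=\ell_\infty/c_0$ and $X=\B(\ell_q)$ have the UPFP \cite{AK}. Splitting $\N$ into $n$ infinite sets gives, in both cases, a $1$-complemented isometric copy of $\ell_\infty^n(X)$ in $X$.
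\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Suppose first that $p<\infty$, and take $Y$ and $\cA_0$ from Section~\ref{sec:algebra}. By Lemma~\ref{lem:hull}(b), Proposition~\ref{prop:realisation} gives a space $X$ with the $C$-PFP for all $C>2$. By Lemma~\ref{lem:Ebounded}, $\widetilde E=(\widetilde E_{ab})$ is an operator on $\ell_p(X)\oplus\ell_p(X)$, which is isomorphic to $\ell_p(X)$. It is a projection, because each entry of the identity $E^2=E$ involves only finite sums. Apply Proposition~\ref{prop:homs} to $\mathbb M=\Phi(\B(\ell_p(X)))$.

If the range of $\widetilde E$ contained a complemented copy of $\ell_p(X)$, there would be $A_1,A_2,B_1,B_2\in\B(\ell_p(X))$ with
\[
\sum_{a,b}A_a\widetilde E_{ab}B_b=I.
\]
Applying $\pi_0\Phi$ gives $0=1$ in $\cD$, which is false. The same argument, with $I-\widetilde E$ and $\pi_1\Phi$, applies to the kernel. So $\ell_p(X)$ is not primary, and hence it fails the UPFP.

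For $p=\infty$ we transpose the construction for $p=1$. Write $Y_1=\ell_1(\Sigma)$, and put
\[
Y'=\ell_1(G)\oplus_\infty c_0(\Sigma)\oplus_\infty\ell_1(\N\times\mathcal W;c_0(\Sigma)).
\]
For $g\in G$, let $g'$ act on the first summand by $g'\delta_h=\eta_g\delta_{hg}$. On the other two summands, let it act by the transpose of the matrix of $g$ on $Y_1\oplus Z$. That matrix has finitely supported rows, so $g'$ is a regular operator on $Y'$. We have $(gh)'=h'g'$. Let $\cA_0'$ be the span of the $g'$, and let $\cA'$ be its hull.

The proof of \eqref{eq:expansion} shows that each $a'\in\cA'$ is given on basis vectors by a series $\sum a(g)g'$ with $\sum|a(g)|\eta_g<\infty$. Let $a=\sum a(g)g$; this series converges on the basis vectors of $Y$. On $\ell_1(G)$, both $a$ and $a'$ have regular norm $\sum|a(g)|\eta_g$. On the remaining summands their matrices are transposes of one another. Thus $a\in\cA$ and $\reg a=\reg{a'}$. Since $v'a'u'=(uav)'$, condition (K) holds for $\cA_0'$. Let $X$ and $\Phi$ be given by Proposition~\ref{prop:realisation} for $\cA'_0$ and $p=\infty$.

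Let $A'=(a'_{nm})$ be a regular operator on $\ell_\infty(Y')$ with entries in $\cA'$. Then the matrix $A$ with entries $A_{mn}=a_{nm}$ is regular on $\ell_1(Y)$. On $Y_1\oplus Z$ this follows by duality. On $\ell_1(G)$ it follows from $\sum_m\norm{a'_{nm}\delta_1}\le\reg{A'}$. The map $A'\mapsto A$ is linear and unital, and it reverses products.

Conversely, by Lemma~\ref{lem:Ebounded} and the same two observations, each $E_{ab}$ arises in this way from a regular operator $(E_{ab})'$ on $\ell_\infty(Y')$. This operator has entries in $\cA_0'$ and finite rows. The matrix with $(a,b)$ entry $(E_{ba})'$ is idempotent, so it induces a projection on $\ell_\infty(X)\oplus\ell_\infty(X)$. Compose $\Phi$ with $A'\mapsto A$, and apply Proposition~\ref{prop:homs}, with $p=1$, to the image. We obtain two unital anti-homomorphisms $\B(\ell_\infty(X))\to\cD$ which, applied entrywise, send this projection to $0$ and to the identity. The proof now ends as for $p<\infty$.
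\end{proof}

\begin{remark}
Lemma~\ref{lem:germ} depends on the uncountable cofinality of $\omega_1$. We do not know whether the space $X$ in Theorem~\ref{th:counter} can be chosen separable, or of the form $C(K)$. Nor have we determined whether the space $X$ constructed here is itself primary.
\end{remark}

\end{document}
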